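# A short proof of the Dranishnikov–Ferry–Weinberger theorem on cell-like maps and topological structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov, Ferry and Weinberger classified the homotopy equivalences of closed manifolds of dimension $>6$ that are induced by two cell-like maps onto a common space. We give a simpler proof. Both cell-like maps are constructed directly, as limits of maps to finite-dimensional ANRs. We use no cohomological dimension theory, resolution theorem, Steenrod homology, or surgery or end theorem over an infinite-dimensional space.

## 1. Introduction

Manifolds are closed, connected and topological. As in the surgery sequences of [DFW], they are oriented; see the final remark for the other case.

A compact subset of a manifold is *cell-like* if it is nonempty and contracts to a point in each of its neighbourhoods. A map from a manifold to a compact metric space is *cell-like* if all its point inverses are. A homotopy equivalence $f:N\to M$ is *realized by cell-like maps* if there are cell-like maps $p:N\to X$ and $q:M\to X$ with $qf\simeq p$. The classes of such equivalences form a subset $\mathcal S^{CE}(M)$ of the simple structure group $\mathcal S(M)$.

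Let $E_2M$ be obtained from $M$ by attaching cells of dimension $\ge4$ to kill $\pi_j$ for $j\ge3$. Let $\mathbb L$ be the 4-periodic surgery spectrum. Algebraic surgery gives a homomorphism
$$\partial:H_{n+1}(E_2M,M;\mathbb L)\to\mathcal S_n(M)\supset\mathcal S(M),$$
which sends torsion into $\mathcal S(M)$ (see §2.2).

**Theorem** ([DFW], Theorems 2.5 and 2.8 of the arXiv version). *Let $M$ have dimension $n>6$. Then*
$$\mathcal S^{CE}(M)=\partial\big(\text{odd torsion of }H_{n+1}(E_2M,M;\mathbb L)\big).$$
*In particular, $\mathcal S^{CE}(M)$ is an odd torsion subgroup of $\mathcal S(M)$. If $\pi_1M=1$ and $\pi_2M$ is finite, it is the whole odd torsion subgroup.*

### Previous work

The only proof I know is that of [DFW], which goes back to a 2006 preprint of Dranishnikov and Ferry. It realizes a structure in five steps:

1. Dranishnikov's realization theorem carries a homology class on a compactum of small cohomological dimension.
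2. A theorem of Edwards–Walsh type resolves this compactum by a 3-dimensional one, relative to $M$.
3. The resolution is embedded in $M$, which gives a decomposition space $X$.
4. Continuously controlled structures over the infinite-dimensional space $X$ are computed by Steenrod homology.
5. The proof of Quinn's end theorem is adapted to $X$ to produce $N\to X$.

Daher [Da] uses the same method to realize finitely many structures over one $X$. Alternative proofs of the Edwards–Walsh theorem are given in [To, RT]. The journal version of [DFW] also treats $n=6$. We prove the theorem as stated above. Our proof of the inclusion $\subset$ works for $n\ge5$, but our construction does not cover $n=6$.

### What is new

We use none of the five steps. Steps 1–3 are replaced by iterating one operation,
$$M\xrightarrow{\ s\ }M\times D\xrightarrow{\ c\ }P.$$
Here $D$ is a cube, $s$ is a space-filling map with 2-connected point inverses (in the sense of §2.1), and $c$ successively collapses finitely many high-dimensional spheres to points. We construct both maps in full. Steps 4–5 are replaced by the $\epsilon$–$\delta$ surgery sequence over the finite-dimensional spaces $P$ and a Mittag-Leffler argument. The second cell-like map is then a uniform limit.

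The substantial quoted results are listed in §2. They all predate [DFW], and none concerns infinite-dimensional compacta. In particular, the existence of dimension-raising cell-like maps is not an input.

Several ideas are borrowed. The use of the $K$-theory of Eilenberg–MacLane spaces is Dranishnikov's [Dr]. Killing homotopy groups locally is in the spirit of Edwards and Walsh [Wa]. Controlling each stage over the previous one comes from [BFMW]. Section 6 follows the pattern of [F1] and [DFW, §6].

## 2. Quoted results

An *ENR* is a compact Euclidean neighbourhood retract. Attaching a cell to an ENR, or collapsing a sub-ENR to a point, gives an ENR [Hu, Ch. VI]. Cells need not be attached in order of dimension. We write $\mathrm{pr}$ for projection to $M$.

### 2.1. $UV^m$ maps

A surjection $q:Y\to Z$ of ENRs is $UV^m$ if every neighbourhood $O$ of a point inverse contains a neighbourhood $O'$ such that all maps $S^j\to O'$, $j\le m$, are null-homotopic in $O$. This depends only on the homeomorphism types of the point inverses, and it holds if they are $m$-connected polyhedra. It is equivalent to $q^{-1}V\to V$ being $(m+1)$-connected for every open $V\subset Z$ [La].

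Hence composites of $UV^m$ maps are $UV^m$. So are uniform limits. Indeed, suppose that $\delta\le\epsilon$, that $B(z,2\delta)$ contracts in $B(z,\epsilon)$, and that $q$ is $\delta$-close to a $UV^m$ map. Then spheres of dimension $\le m$ in $q^{-1}B(z,\delta)$ contract in $q^{-1}B(z,2\epsilon)$.

### 2.2. Algebraic surgery

See [Ra, §§18, 25] and [WW]. The homotopy groups $\mathcal S_j(Y)$ of the fibre of the assembly map are homotopy functors of $Y$. They fit in a long exact sequence
$$\cdots\to H_{j+1}(Y;\mathbb L)\xrightarrow{A}L^s_{j+1}(\mathbb Z\pi_1Y)\xrightarrow{w}\mathcal S_j(Y)\to H_j(Y;\mathbb L)\to\cdots.\tag{1}$$

For $n\ge5$, $\mathcal S(M)$ is a subgroup of $\mathcal S_n(M)$ containing all its torsion. Wall realization of $a$ is translation by $w(a)$. The map $\mathcal S(M)\to H_n(M;\mathbb L)$ is the normal invariant followed by the Poincaré duality map $[M,G/TOP]\to H_n(M;\mathbb L)$.

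If $K$ is obtained from $M$ by attaching cells of dimension $\ge3$, there is a natural exact sequence
$$H_{j+1}(K,M;\mathbb L)\xrightarrow{\partial}\mathcal S_j(M)\to\mathcal S_j(K).\tag{2}$$
Both sequences come from spectra. So they also hold with coefficients in $\mathbb Z/k$, and they commute with Bocksteins up to sign.

A map *kills* a class if the induced homomorphism sends it to zero. By (2), if $M\subset K$ kills a class, then finitely many of the cells suffice to kill it.

Finally, $\mathbb L[1/2]\simeq KO[1/2]$, and $\mathbb L_{(2)}$ is a wedge of Eilenberg–MacLane spectra [TW].

### 2.3. Acyclicity

Let $k$ be odd, and let $h_*$ be $\mathbb L$-homology with coefficients in $\mathbb Z/k$. By [AH, BM], $K(G,j)$ has trivial reduced $K$-homology with finite coefficients if $j\ge3$, or if $j=2$ and $G$ is finite. Such a space is therefore $h_*$-acyclic. Induction on the Postnikov tower and the Atiyah–Hirzebruch–Serre spectral sequence give:

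> A map is an $h_*$-isomorphism if its homotopy fibres are 2-connected and have only finitely many nonzero homotopy groups.

### 2.4. Controlled surgery over an ENR

Let $n\ge5$ and let $q:M\to P$ be a map to a metric space. A homotopy in $M$ is an *$\epsilon$-homotopy over $q$* if the $q$-images of its tracks have diameter $<\epsilon$.

A map $f:N\to M$ is an *$\epsilon$-equivalence over $q$* if there are a map $f':M\to N$ and $\epsilon$-homotopies $ff'\simeq\mathrm{id}$ over $q$ and $f'f\simeq\mathrm{id}$ over $qf$. Two maps to $M$ are *$\epsilon$-related* if they are $\epsilon$-homotopic over $q$ after a homeomorphism of their domains.

**(A) Vanishing.** *Let $q:M\to P$ be a map to an ENR that is an isomorphism on $\pi_1$. For small enough $\epsilon$, every $\epsilon$-equivalence over $q$ is simple, and $q$ kills its class in $\mathcal S_n(M)$.*

Simplicity is due to Chapman [Ch] and the vanishing to Ferry [F1, §2]; for $UV^1$ maps see also [HR, Theorems 2 and 3]. To reduce from ENRs to polyhedra, compose $q$ with a homotopy equivalence to a finite polyhedron.

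**(B) The exact sequence** ([PQR, Theorem 1]; see also [BFMW, Theorem 2.4] and [F3]). *Let $P$ be a metric ENR. For every small enough $\epsilon$ there are $0<\eta<\delta<\epsilon$ such that the following hold for every $q:M\to P$ that is $\eta$-close to a $UV^1$ map.*

- *Being $\epsilon$-related is an equivalence relation on the $\delta$-equivalences over $q$. Write $\mathcal S_{\epsilon,\delta}(q)$ for the set of classes.*
- *The image of the normal invariant $\mathcal S_{\epsilon,\delta}(q)\to[M,G/TOP]$ is the kernel of $[M,G/TOP]\to H_n(M;\mathbb L)\to H_n(P;\mathbb L)$.*
- *The group $H_{n+1}(P;\mathbb L)$ acts on $\mathcal S_{\epsilon,\delta}(q)$ by controlled Wall realization. The orbits are the nonempty fibres of the normal invariant.*

The hypothesis in [PQR] is that $q$ is $(\delta,1)$-connected, which holds for maps close enough to a $UV^1$ map.

We also use the naturality of Wall realization. Composing $q$ with a 1-Lipschitz map $g$ and relaxing the constants is equivariant with respect to $g_*$. Forgetting control is equivariant with respect to $A$.

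## 3. A space-filling map

The following lemma is a form of the theorem of Keldysh and Chernavskii [Ce]; see [F2, BFM] for related constructions and stronger results. We prove it by Bing's shrinking method. This is the only place where $n\ge7$ is needed.

**Lemma 1.** *Let $n\ge7$ and let $D$ be a cube. There are $UV^2$ maps $s:M\to M\times D$ with $\mathrm{pr}\circ s$ arbitrarily close to the identity.*

*Proof.* For continuous $\lambda:M\to[0,\infty)$, put
$$M_\lambda=\{(x,u):0\le u\le\lambda(x)\}.$$
This is an ENR, being a compact retract of $M\times\mathbb R$. Call $\lambda$ *good* if there are $UV^2$ maps $s:M\to M_\lambda$ with $\mathrm{pr}\circ s$ arbitrarily close to the identity. We first show that $\lambda$ is good if $U=\{\lambda>0\}$ lies in a chart.

*Step 1: shrinking the vertical segments.* Give $U$ a PL triangulation in which each simplex $\sigma$ has diameter less than $\epsilon$ and less than $\operatorname{dist}(\sigma,M\setminus U)$. Let $T$ be the 3-skeleton and $T^*$ the dual $(n-4)$-skeleton. Let $F\subset T\times T^*$ consist of the pairs lying in a common simplex of the barycentric subdivision. Every point of $U$ has the form
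$$[z,t]=(1-t)a+tb,\qquad z=(a,b)\in F,\quad t\in I=[0,1],$$
and this form is unique when $0<t<1$.

Each fibre of $F\to T^*$ is the 3-skeleton of a simplex. Each fibre of $F\to T$ is the $(n-4)$-skeleton of a dual cell. Since $n-4\ge3$, all these fibres are 2-connected.

Define $\kappa:I^2\to I^2$ by letting $\kappa(t,\cdot)$ traverse the segment
$$\{(t',u')\in I^2:\ \epsilon t'+u'=(1+\epsilon)t\}$$
from left to right at constant speed. Thus $\kappa$ collapses the left side of the square to $(0,0)$ and the right side to $(1,1)$, and is otherwise bijective. It induces a surjection
$$\Psi:U\times I\to U\times I,\qquad \Psi([z,t],u)=([z,t'],u'),\quad\text{where }(t',u')=\kappa(t,u).$$

The point inverses over $T\times\{0\}$ and $T^*\times\{1\}$ are intervals. Those over the rest of $(T\cup T^*)\times I$ are fibres of $F\to T$ or $F\to T^*$. All others are points.

Transfer $\Psi$ to $M_\lambda$ by $(x,u)\mapsto(x,u\lambda(x))$, and extend it by the identity over $M\setminus U$. The bound on the simplices makes the extension continuous. We obtain a $UV^2$ map $\Psi:M_\lambda\to M_\lambda$ that moves the $M$-coordinate by less than $\epsilon$. Along a vertical segment, $[z,t']$ stays in one simplex and $u'$ varies by at most $\epsilon$. So the images of the vertical segments become uniformly small as $\epsilon\to0$.

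*Step 2: the limit.* Given $\epsilon$, choose such maps $\Psi_1,\Psi_2,\dots$ successively, with $\Psi_1$ moving the $M$-coordinate by less than $\epsilon$. Arrange that the composites $\Phi_j=\Psi_1\cdots\Psi_j$ satisfy
$$\operatorname{diam}\Phi_j(\mathrm{pr}^{-1}x)<2^{-j}\epsilon\ \text{ for all }x,\qquad d(\Phi_{j+1},\Phi_j)<2^{-j}\epsilon.$$
This is possible by the uniform continuity of $\Phi_j$. Indeed, $\Psi_{j+1}$ can be chosen to make vertical segments arbitrarily small while sending each point arbitrarily close to its own vertical segment.

The limit $\Phi$ is $UV^2$ and constant on vertical segments, so $\Phi=s\circ\mathrm{pr}$. Since $\mathrm{pr}$ is a homotopy equivalence over every open set, $s$ is $UV^2$. Also $\mathrm{pr}\circ s$ is $2\epsilon$-close to the identity. So $\lambda$ is good.

*Step 3: all of $M$.* Suppose that $\mu$ is good and that $\lambda$ has compact support in a chart. Take a $UV^2$ map $(s_1,s_2):M\to M_\mu$ with $s_1$ close to the identity. Then $\lambda s_1$ is supported in the chart, so it is good. The composite
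$$M_{\lambda s_1}\to\{(y,u,v):0\le u\le\mu(y),\ 0\le v\le\lambda(y)\}\to M_{\mu+\lambda},$$
$$(x,v)\mapsto(s_1x,s_2x,v)\mapsto(s_1x,s_2x+v),$$
is $UV^2$: the first map has the same point inverses as $(s_1,s_2)$, and the second has convex ones. Hence $\mu+\lambda$ is good.

A partition of unity now shows that the constant function $1$ is good, which is the case $D=I$. The general case follows by composing $M\to M\times I\to(M\times I)\times I\to\cdots$. ∎

## 4. The inductive step

We first show how to replace attaching cells by collapsing spheres.

Let $K$ be obtained from $M$ by attaching cells. Call a subset of $K$ *full* if it contains the closure of each open cell of $K\setminus M$ that it meets. Let $C(z)$ be the smallest full set containing $z$. For a map $c:M\times D\to Y$, the *shadow* of $y\in Y$ is $\mathrm{pr}(c^{-1}y)\subset M$.

**Lemma 2.** *Let $K$ be obtained from $M$ by attaching finitely many cells of dimension $\ge m+2$. There are a product of discs $D$, a $UV^m$ map $c:M\times D\to Y$ onto an ENR, and an extension $\iota:K\to Y$ of $c(\cdot,0)$, such that every shadow lies in some $C(z)$.*

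*Proof.* We induct on the number of cells, and require in addition that the shadow of $\iota z$ lie in $C(z)$. With no cells, take $Y=M$ and let $D$ be a point.

Suppose that one more cell is attached, by $\phi:S^{j-1}\to K$. The graph
$$\Sigma=\{(\iota\phi(v),v):v\in S^{j-1}\}\subset Y\times D^j$$
is an $m$-connected sphere. Put $Y'=(Y\times D^j)/\Sigma$. Let $c':M\times D\times D^j\to Y'$ be $c\times\mathrm{id}$ followed by the quotient map. It is $UV^m$ by §2.1.

Put $\iota'z=[\iota z,0]$ for $z\in K$. On the new cell put
$$\iota'\big((1-t)v\big)=[\iota\phi(v),tv],\qquad v\in S^{j-1},\ t\in I.$$
This is well defined at the centre because $\Sigma$ has been collapsed.

A point $[y,d]$ with $(y,d)\notin\Sigma$ has the same shadow as $y$. The shadow of the collapsed point is the union of the shadows of the points $\iota\phi(v)$. For $z$ in the new open cell, $C(z)$ contains every $C(\phi(v))$. So both requirements persist. ∎

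For the rest of this section, fix an odd $k$ and a class $\xi\in\mathcal S_{n+1}(M;\mathbb Z/k)$.

**Lemma 3.** *Let $q:M\to P$ be a $UV^2$ map onto an ENR that kills $\xi$. Let $m\ge2$ and $\epsilon>0$. There is a $UV^m$ map $c:M\times D\to P'$ onto an ENR such that $c(\cdot,0)$ kills $\xi$ and the $q$-image of every shadow has diameter $<\epsilon$.*

*Proof.* Cover $P$ by open sets $U_1,\dots,U_l$ of diameter $<\epsilon$. For nonempty $J\subset\{1,\dots,l\}$, put $U_J=\bigcap_{i\in J}U_i$.

We build a space $E$ by attaching cells of dimension $\ge m+2$ to $M$, and we extend $q$ over $E$. Each cell gets a label $J$. Write $E_J$ for the union of $q^{-1}U_J$ with the cells whose labels contain $J$. Cells labelled $J$ will be attached inside $E_J$ and mapped into $U_J$.

Proceed by downward induction on $|J|$. At stage $J$, attach cells labelled $J$ to kill the relative homotopy groups $\pi_j(E_J\to U_J)$ for $j=m+2,m+3,\dots$ in turn.

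The map $q^{-1}U_J\to U_J$ is 3-connected, and all cells have dimension $\ge4$. So $E_J\to U_J$ is 3-connected. Its homotopy fibres therefore have homotopy only in degrees $3,\dots,m$. By §2.3, it is an $h_*$-isomorphism.

We have $E_J=\bigcap_{i\in J}E_{\{i\}}$. All unions and intersections of these sets are open subsets of $M$ with cells attached, so Mayer–Vietoris sequences apply to them. By induction on the number of sets and the five lemma, $E\to P$ is an $h_*$-isomorphism. It is also an isomorphism on $\pi_1$. By (1), it is an isomorphism on $\mathcal S_*(-;\mathbb Z/k)$.

Thus $M\subset E$ kills $\xi$, and so does the inclusion of $M$ in a subcomplex $K$ with finitely many cells. Apply Lemma 2 to $K$. The map $c(\cdot,0)$ factors through $K$, so it kills $\xi$. The sets $K\cap E_{\{i\}}$ are full and cover $K$. So every shadow lies in some $M\cap E_{\{i\}}=q^{-1}U_i$. ∎

**Proposition 4.** *Let $n\ge7$, let $q:M\to P$ be a $UV^2$ map onto an ENR that kills $\xi$, and let $\eta>0$. There are another such map $q':M\to P'$ and a map $g:P'\to P$ with these properties:*

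1. *$P'$ has an open cover by sets $V$ such that $q'^{-1}V$ contracts inside a subset of $M$ whose $q$-image has diameter $<\eta$;*
2. *$d(gq',q)<\eta$;*
3. *$q'$ is $(\dim P)$-connected.*

*Proof.* Take $c$ from Lemma 3, with $m\ge\max(n,\dim P)$ and a small $\epsilon<\eta/3$. Take $s:M\to M\times D$ from Lemma 1, with $\mathrm{pr}\circ s$ $\epsilon$-homotopic to the identity over $q$. Put $q'=cs$. This map is $UV^2$. It is homotopic to $c(\cdot,0)$, so it kills $\xi$ and has property 3.

Each point of $P'$ has open neighbourhoods $V\subset V'$ such that $q\,\mathrm{pr}(c^{-1}V')$ has diameter $<\epsilon$ and $V$ contracts in $V'$. The set $W=q'^{-1}V$ is open in $M$, so it is dominated by an $n$-dimensional complex. The map $s:W\to c^{-1}V'$ becomes null-homotopic in $V'$, and $c^{-1}V'\to V'$ is $(n+1)$-connected. Hence $s|W$ is null-homotopic in $c^{-1}V'$.

Project this null-homotopy to $M$, and precede it by the homotopy $\mathrm{id}\simeq\mathrm{pr}\circ s$. This contracts $W$ in a set whose $q$-image has diameter $<3\epsilon$, which proves property 1.

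For property 2, embed $P$ in a Euclidean space, with neighbourhood retraction $R$. Choose a partition of unity $\{\lambda_V\}$ subordinate to a finite subcover, and points $x_V\in q'^{-1}V$. Put
$$g(y)=R\Big(\sum_V\lambda_V(y)\,q(x_V)\Big).$$
If $y=q'(x)$, every $q(x_V)$ occurring with nonzero weight is within $3\epsilon$ of $q(x)$. So $g$ is defined and has property 2 once $\epsilon$ is small enough in terms of $P$ and $\eta$. ∎

## 5. Odd torsion classes are realized

Let $n\ge7$ and $\gamma=\partial\alpha$, where $\alpha\in H_{n+1}(E_2M,M;\mathbb L)$ satisfies $k\alpha=0$ with $k$ odd. We show that $\gamma\in\mathcal S^{CE}(M)$.

Write $\alpha$ as the Bockstein of $\tilde\alpha\in h_{n+2}(E_2M,M)$, and put $\xi=\partial\tilde\alpha\in\mathcal S_{n+1}(M;\mathbb Z/k)$. The Bockstein of $\xi$ is $\pm\gamma$, so any map that kills $\xi$ kills $\gamma$.

By (2), finitely many cells of $E_2M$ kill $\xi$. They have dimension $\ge4$. So Lemma 2 with $m=2$ and Lemma 1 give a $UV^2$ map $q_1=cs:M\to P_1$ onto an ENR that kills $\xi$.

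### Step 1. The first cell-like map

Given $q_i:M\to P_i$ and a metric on $P_i$, choose $\eta_i<\delta_i<\epsilon_i$ as in (B). Take $\epsilon_i$ so small that:

- $3\epsilon_i<2^{-i}$, and $\epsilon_i$-close maps into $P_i$ are homotopic;
- (A) applies to $3\epsilon_i$-equivalences over $q_i$;
- if $i>1$, then $2\epsilon_i<\eta_{i-1}$, and $2\epsilon_i$ is a Lebesgue number for the cover of $P_i$ supplied by Proposition 4.

Apply Proposition 4 with $\eta=\eta_i/2$ to obtain $q_{i+1}:M\to P_{i+1}$ and $g_i:P_{i+1}\to P_i$. Give $P_{i+1}$ a metric for which $g_i$ is 1-Lipschitz; for example, add $d(g_iy,g_iy')$ to any metric.

The uniform limits
$$r_i=\lim_{j\to\infty}g_i\cdots g_{j-1}q_j:M\to P_i$$
exist. They satisfy $g_ir_{i+1}=r_i$ and $d(r_i,q_i)\le\sum_{j\ge i}\eta_j/2<\eta_i$. In particular, $r_i\simeq q_i$.

Let $X$ be the image of $r=(r_i):M\to\prod P_i$, with the metric
$$d(y,y')=\sup_i\min\{d(y_i,y_i'),2^{-i}\}.$$
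Since the $g_i$ are 1-Lipschitz, we have:

$(*)$ If the image in $P_i$ of a subset of $X$ has diameter $\le2^{-i}$, then so does the subset.

Let $C$ be a point inverse of $r:M\to X$. Then $q_{i+1}(C)$ has diameter $<2\epsilon_{i+1}$. By property 1, $C$ contracts in a set $C'$ with $\operatorname{diam}q_i(C')<\eta_i$. Thus $\operatorname{diam}r_i(C')<3\eta_i<2^{-i}$, and $\operatorname{diam}r(C')\le2^{-i}$ by $(*)$. For large $i$, the set $C'$ therefore lies in any given neighbourhood of $C$. So $r:M\to X$ is cell-like.

### Step 2. Compatible controlled representatives of $\gamma$

Identify each $\pi_1P_i$ with $\pi=\pi_1M$ by $r_i$. A $\delta_i$-equivalence over $r_i$ is a $3\epsilon_i$-equivalence over $q_i$. By (A), forgetting control therefore gives a map
$$\mathcal S_{\epsilon_i,\delta_i}(r_i)\to\mathcal S(M)$$
whose image is killed by $r_i$. Let $F_i$ be the preimage of $\gamma$, and put
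$$G_i=\ker\Big(H_{n+1}(P_i;\mathbb L)\xrightarrow{A}L^s_{n+1}(\mathbb Z\pi)\xrightarrow{w}\mathcal S_n(M)\Big).$$

*The set $F_i$ is nonempty and is a single $G_i$-orbit.* Since $r_i$ kills $\gamma$, (B) provides a controlled structure with the same normal invariant as $\gamma$. Its underlying structure $\gamma'$ satisfies $\gamma-\gamma'=w(a)$ for some $a\in L^s_{n+1}(\mathbb Z\pi)$. The map $r_i$ kills both $\gamma$ and $\gamma'$. So the sequence (1) for $P_i$ gives $a=A(b)$ with $b\in H_{n+1}(P_i;\mathbb L)$. Acting by $b$ produces an element of $F_i$.

Any two elements of $F_i$ have the same normal invariant, so they differ by the action of an element of $H_{n+1}(P_i;\mathbb L)$. Such an element preserves the underlying structure exactly when it lies in $G_i$. This proves the claim.

Since $g_i$ is 1-Lipschitz and the constants decrease, there are maps $F_{i+1}\to F_i$, equivariant with respect to $g_{i*}:G_{i+1}\to G_i$.

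*The inverse limit of the $F_i$ is nonempty.* Put $B_i=r_{i*}H_{n+1}(M;\mathbb L)$. Then $B_i\subset G_i$ by (1), and $g_{i*}B_{i+1}=B_i$.

Moreover, $B_i$ has finite index in $g_{i*}H_{n+1}(P_{i+1};\mathbb L)$. The groups are finitely generated, so this can be checked rationally, where $\mathbb L$-homology is naturally a sum of ordinary homology groups. In degrees $\le\dim P_i$, the map $r_{i+1}$ is onto on homology by property 3. In higher degrees, $P_i$ has no homology.

For fixed $i$, the images of the groups $G_j$, $j>i$, form a descending chain between $g_{i*}H_{n+1}(P_{i+1};\mathbb L)$ and $B_i$. So they stabilize. The images of the $F_j$ in $F_i$ are nested orbits of these image groups, so they stabilize too. The stable images are nonempty and map onto one another. Hence there is a compatible sequence of elements of the $F_i$.

### Step 3. The second cell-like map

Represent this sequence by $\delta_i$-equivalences $f_i:N_i\to M$ over $r_i$. Each $f_i$ represents $\gamma$, and $f_{i+1}$ is $\epsilon_i$-related to $f_i$ over $r_i$. Using the homeomorphisms in these relations, identify all the $N_i$ successively with $N=N_1$. Then $f_i$ and $f_{i+1}$ are $\epsilon_i$-homotopic over $r_i$.

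By $(*)$, the resulting homotopies $rf_i\simeq rf_{i+1}$ have tracks of diameter $\le2^{-i}$. So $rf_i$ converges uniformly to a map $p:N\to X$. Concatenating the homotopies gives $rf_1\simeq p$.

It remains to check that $p$ is cell-like. Let $f_i'$ be a controlled inverse of $f_i$. By $(*)$, $pf_i'$ converges uniformly to $r$, so $p$ is onto. Also by $(*)$, the $p$-images of the tracks of $f_i'f_i\simeq\mathrm{id}$ have diameters tending uniformly to zero.

Let $O$ be a neighbourhood of $C=p^{-1}y$. Choose $\rho$ with $p^{-1}B(y,2\rho)\subset O$. Since $r$ is cell-like, there is $\rho'>0$ such that $r^{-1}B(y,\rho')$ contracts in $r^{-1}B(y,\rho)$. For large $i$,
$$f_i(C)\subset r^{-1}B(y,\rho'),\qquad f_i'\big(r^{-1}B(y,\rho)\big)\subset O,$$
and the homotopy $\mathrm{id}\simeq f_i'f_i$ keeps $C$ inside $O$. Hence $C$ contracts in $O$.

Thus $p$ and $r$ realize $f_1$, and $\gamma\in\mathcal S^{CE}(M)$. ∎

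## 6. Every realized structure comes from odd torsion

Now let $n\ge5$, and let $q:M\to X$ be cell-like. Embed $X$ in the convex Hilbert cube $Q\subset\ell^2$. We need the standard approximate lifting property [La]:

**(L)** *Given $e$ and $\epsilon>0$, there is $\eta>0$ with the following property. Let $(Z,Z_0)$ be a compact metric pair with $\dim Z\le e$. Let $b:Z\to Q$ have image within $\eta$ of $X$, and let $a:Z_0\to M$ satisfy $d(qa,b|Z_0)<\eta$. Then $a$ extends over $Z$ with $d(qa,b)<\epsilon$.*

To see this, extend $a$ and $b$ over neighbourhoods in $\mathbb R^{2e+1}$, which reduces to a polyhedral pair. Triangulate finely, lift the vertices, and extend over one skeleton at a time. Each extension exists because, by compactness, preimages of sufficiently small subsets of $X$ contract in preimages of sets of any prescribed small diameter.

Applying (L) to straight-line homotopies gives the following. Two maps from an $n$-manifold to $M$ whose composites with $q$ are close enough are $\epsilon$-homotopic over $q$.

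**Lemma 5.** *Let $\phi:X\to P$ be a map to an ENR, and let $m\ge n$. There are a space $K$, obtained from $M$ by attaching finitely many cells of dimension $>m$, and a map $\psi:X\to K$, such that $\psi q$ is homotopic to the inclusion and $\phi q$ extends over $K$.*

*Proof.* Extend $\phi$ over a neighbourhood $O$ of $X$ in $Q$. Projection to finitely many coordinates gives a map $\rho:X\to B$, as close to the inclusion as we wish. Here $B\subset O$ is a finely triangulated finite polyhedron, as close to $X$ as we wish.

By (L), there is a map $a:B^{(m)}\to M$ on the $m$-skeleton with $qa$ close to the inclusion. Put $K=M\cup_aB$, and let $\psi$ be the composite $X\to B\to K$.

Since $\dim M\le m$, a small homotopy moves $\rho q$ to a map $b:M\to B^{(m)}$. Then $qab$ is close to $q$, so $ab\simeq\mathrm{id}_M$ by (L). Hence $\psi q$ is homotopic to the inclusion.

The map $qa$ is homotopic in $O$ to the inclusion of $B^{(m)}$, so it extends to a map $B\to O$. Thus $q$ extends to a map $K\to O$, which we compose with $\phi$. ∎

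Suppose that $p:N\to X$ is also cell-like and that $f:N\to M$ satisfies $qf\simeq p$. Lifting this homotopy by (L) deforms $f$ to a map $f_1$ with $qf_1$ close to $p$. Property (L) for $p$ gives $f_1':M\to N$ with $pf_1'$ close to $q$. Then $qf_1f_1'$ is close to $q$, and $pf_1'f_1$ is close to $p$. By (L) again, both composites are homotopic to the identity by homotopies that are small in $X$. So $f$ is homotopic to an $\epsilon$-equivalence over $q$ for every $\epsilon$.

Apply Lemma 5 with $P$ a point and $m=n$ to obtain $\psi_1:X\to K_1$. Apply it again with $\phi=\psi_1$ and $m=\dim K_1$ to obtain $\psi_2:X\to K_2$. There are maps
$$K_2\to K_1\to E_2M$$
that restrict to the identity on $M$. The first comes from Lemma 5 and homotopy extension. The second exists because the cells of $K_1\setminus M$ have dimension $\ge4$.

By uniform continuity of $\psi_2$, the map $f$ is homotopic to arbitrarily fine equivalences over $\psi_2q$. So by (A), the inclusion $M\subset K_2$ kills $[f]$. By (2), $[f]=\partial\alpha$ for some $\alpha\in H_{n+1}(K_2,M;\mathbb L)$.

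With any coefficients, the ordinary homology of $(K_2,M)$ vanishes in degrees $\le\dim K_1$, and that of $(K_1,M)$ vanishes in higher degrees. Since $\mathbb L_{(2)}$ is a wedge of Eilenberg–MacLane spectra, the map
$$H_{n+1}(K_2,M;\mathbb L)\to H_{n+1}(K_1,M;\mathbb L)$$
is zero after localization at 2. So the image of $\alpha$ has odd order. Its further image in $H_{n+1}(E_2M,M;\mathbb L)$ is an odd torsion class with boundary $[f]$. Together with §5, this proves the formula in the Theorem.

Finally, suppose that $\pi_1M=1$ and $\pi_2M$ is finite. Then $E_2M=K(\pi_2M,2)$, so $\mathcal S_*(E_2M;\mathbb Z/k)=0$ for odd $k$, by §2.3 and (1). An element $\gamma\in\mathcal S(M)$ with $k\gamma=0$ is the Bockstein of some $\xi\in\mathcal S_{n+1}(M;\mathbb Z/k)$. By (2), $\xi=\partial\tilde\alpha$ for some $\tilde\alpha$. So $\pm\gamma$ is the boundary of the Bockstein of $\tilde\alpha$, which has odd order. Hence $\gamma\in\mathcal S^{CE}(M)$, and the Theorem is proved. ∎

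**Remark.** For non-orientable $M$, the statement and the results of §2 must be read with coefficients twisted by $w_1(M)$. Every space whose homology we use maps compatibly to $B\pi_1M$, and the argument is unchanged.
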